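# Nonperturbative separation of the boundary zero mode in thermal scalar field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The partition function of a quantum system is an integral of the diagonal density matrix over a boundary field, which serves as a zero mode. We prove that this representation isolates the infrared physics of a lattice of quartic oscillators, in any dimension and at every coupling and positive temperature. Fixing the boundary field acts as a mass: the exact Dirichlet propagator is bounded pointwise by the exact thermal propagator with a strictly larger mass. We then give a necessary and sufficient condition for the boundary action to lie between a local potential and a Landau–Ginzburg functional of finite stiffness. The condition holds throughout the symmetric phase, at the critical point, and in an interval beyond it. In that whole region every vertex of the boundary action decays exponentially, uniformly in the volume.

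## I. Introduction

At long distances, a quantum field in thermal equilibrium behaves as a classical statistical system in one dimension less. This idea underlies the theory of hot plasmas and of thermal phase transitions in solids. One integrates out the fluctuations in imaginary time and leaves the infrared problem to a static effective action. The procedure is useful only if the first step creates no infrared singularity, so that the static action is local.

Bessa, de Carvalho and Fraga [1] took the static variable to be the common value of the path at the two ends of the time interval. For one anharmonic oscillator, they observed that the Gaussian propagator of the remaining fluctuations stays bounded at vanishing frequency. They computed the effective theory in a quadratic approximation and with its first correction, both of which fail below an estimated temperature $T_{\min}$. They also suggested that the same separation could control the infrared divergences of field theory. The method was later applied to scalar fields at one loop [2]. Conventional dimensional reduction has reached much higher orders [3], but it also relies on weak coupling.

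Beyond perturbation theory, locality is not automatic. Eliminating variables can produce nonlocal actions, because the constrained system may have a phase transition of its own [4]. For quantum spin systems, the diagonal of the density matrix is known to be Gibbsian at high temperature, and it can be nonlocal at zero temperature [5]. Locality near a critical point has been proved for particular transformations of Ising models [6]. We know of no such result for a thermal scalar field.

In this article we establish the separation proposed in [1] for arbitrarily many coupled oscillators, with no expansion and no $T_{\min}$. The central result, Eq. (13), is the interacting counterpart of the Gaussian propagator bound of [1]. Together with the criterion of Section IV, it shows that the exact boundary action remains local where the thermal susceptibility diverges.

Three ideas come from earlier work. Locality is deduced from decay in the constrained system, as in [6]. A strict shift of a critical point is obtained by comparing two derivatives, following Aizenman and Grimmett [7]. The Hessian of an effective action is controlled by the Ding–Song–Sun inequality [8], as was done by Bauerschmidt and Dagallier [9]. The main new step is the comparison of derivatives. Here the variables are unbounded, and the constraint acts at a single instant of a continuous time.

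Section II defines the model and collects the known inequalities that we use. Section III compares the Dirichlet and thermal propagators. Section IV derives the locality criterion. Section V treats the quadratic theory, the critical point and the higher vertices. Section VI concludes.

## II. The reduced theory on a lattice

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $d\ge1$ and $L\ge4$ even. We write $i\sim j$ for neighbours and $|i-j|$ for the Euclidean distance on the torus. With $\hbar=k_B=1$ and unit particle mass, the action is

$$
S[x]=\int_0^\beta d\tau\Big[\tfrac12\sum_j\dot x_j^2+U(x)\Big],\qquad
U(x)=\sum_j\Big(\frac\mu2x_j^2+\frac\lambda4x_j^4\Big)+\frac J2\sum_{\langle ij\rangle}(x_i-x_j)^2 . \tag{1}
$$

Here $\beta=1/T$, $\lambda$ and $J$ are positive, and the squared mass $\mu$ is any real number. A single site with $\mu=\omega^2$ is the oscillator of [1]. The boundary action $W$ is defined by

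$$
Z=\int d^{|\Lambda|}b\;e^{-W(b)},\qquad e^{-W(b)}=\rho(\beta;b,b)=\int_{y(0)=y(\beta)=0}[\mathcal Dy]\,e^{-S[b+y]} . \tag{2}
$$

Its value per site on a constant field, $w(a)=W(a\mathbf 1)/|\Lambda|$, is $\beta$ times the effective potential, up to a constant.

We use two families of normalized averages:

- $\langle\cdot\rangle^b$ is taken over paths with $x(0)=x(\beta)=b$.
- $\langle\cdot\rangle_s$ is taken over paths with $x(0)=x(\beta)$, with the extra weight $\exp[-\frac s2\sum_jx_j(0)^2]$.

The case $s=0$ is the thermal state, labelled $P$. The limit $s\to\infty$ coincides with $b=0$ and is labelled $D$. A semicolon denotes a covariance. For $z=(j,\tau)$ we set

$$
G(z,z')=\langle x(z)x(z')\rangle,\qquad \bar G_{ij}=\iint d\tau\,d\tau'\,G\big((i,\tau),(j,\tau')\big),\qquad \chi=\frac1\beta\sum_j\bar G_{0j}.
$$

At fixed $\beta,\lambda,J$, the thermal critical point and its Dirichlet analogue are

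$$
\mu_c=\inf\{\mu:\ \sup_L\chi_P<\infty\},\qquad \mu_D=\inf\{\mu:\ \sup_L\chi_D<\infty\}. \tag{3}
$$

For $d\geq3$ the model orders at sufficiently negative $\mu$, so $\mu_c$ is finite [10].

To *cut* a bond means to delete its term $-Jx_ix_j$ from $U$, keeping the on-site terms. For $B\subset\Lambda$, a superscript $B$ indicates that all bonds not contained in $B$ are cut. Positive constants $c,C$ do not depend on $L$, sites or times. Until Section IV C they are also uniform for $(\beta,\mu,\lambda,J)$ in compact sets.

On a time grid of step $\Delta$, each of our measures has a density proportional to

$$
\exp\Big[\sum J_{uv}\phi_u\phi_v+\sum_u\big(h_u\phi_u-a_u\phi_u^2-g\phi_u^4\big)\Big],\qquad J_{uv}\ge0,\quad g>0 .
$$

Boundary values enter through $h$. Correlations converge as $\Delta\to0$ [10]. So do the $b$-derivatives of (2), by dominated convergence, since $U$ is a polynomial bounded below. Each such density is in turn a limit of Ising ferromagnets, with $\phi_u$ a positive multiple of a block spin [11]. The following inequalities therefore apply.

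**Griffiths–Ginibre** [12]. If $h\ge0$ and $x'$ is an independent copy of $x$, every product of factors $x(z)\pm x'(z)$ has a nonnegative average. In particular, monomials have nonnegative averages and covariances. Their averages increase with $J_{uv}$ and $h_u$, and decrease with $a_u$ and $g$.

**FKG and GHS** [10, 11]. For any $h$, increasing functions are positively correlated. For $h\geq0$, third cumulants are nonpositive.

**Ding–Song–Sun** [8, 9]. For fields $h$ of arbitrary signs,

$$
0\le\langle x(z);x(z')\rangle_h\le\langle x(z)x(z')\rangle_{h=0}. \tag{4}
$$

**Simon–Lieb** [13]. For $h=0$, with the site of $z$ in $B$ and that of $z'$ outside $B$,

$$
G(z,z')\le J\sum_{i\in B,\;k\notin B,\;i\sim k}\int_0^\beta d\tau\;G^B\big(z,(i,\tau)\big)\,G\big((k,\tau),z'\big). \tag{5}
$$

We also need uniform moments. Let $f$ be a power series with nonnegative coefficients in the path of one oscillator. Griffiths' inequality and translation invariance give $\langle f(x_0)\rangle_P^{|\Lambda|}\le\langle\prod_jf(x_j)\rangle_P$. In the numerator of the last average, drop the gradient term of (1). In the denominator, bound it above by $2dJ\sum_jx_j^2$. Both integrals then factorize, so $\langle f(x_0)\rangle_P$ is at most a ratio of two single-oscillator integrals. The same argument works for the constant boundary field $M\mathbf 1$. Using also FKG monotonicity in $b$ and the symmetry $x\to-x$, we obtain

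$$
\Big\langle e^{a\,x(z)^2}+e^{a\int x_j^2\,d\tau}\Big\rangle_s\le C_a,\qquad
\big\langle e^{|x(z)|}\big\rangle^b\le C_M\quad\text{for }\max_j|b_j|\le M . \tag{6}
$$

These bounds hold for all $a>0$ and $0\le s\le\infty$. They survive the weakening or cutting of bonds, and the first also survives the addition of positive mass terms.

## III. The boundary condition as a mass

A mass term couples to $x_j(\tau)^2$ at all times, whereas $s$ couples to it only at $\tau=0$. We want to show that their effects on the propagator are nevertheless comparable. This requires an inequality that controls the contribution of large fields.

### A. The response to a field of arbitrary strength

Consider an Ising ferromagnet on a finite set $V$, with fields $h_l\ge0$ represented as couplings to a ghost site $\mathfrak g$. We use random currents and conditioning on a cluster, as developed in [14].

A current assigns a nonnegative integer $n_e$ to each bond and has weight $\prod_eJ_e^{n_e}/n_e!$. Its sources are the sites of odd degree. Let $Z_h(B)$ be the total weight of sourceless currents on $B\cup\{\mathfrak g\}$. This is $2^{-|B|}$ times the partition function of the model restricted to $B$.

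Take distinct sites $1,2$ and any site $k$. By the switching lemma [14], $Z_h(V)^2\langle\sigma_1\sigma_2;\sigma_k\rangle_h$ is the total weight of the pairs of currents such that:

- the first has sources $1,2,k,\mathfrak g$, counted modulo two;
- the second has no sources;
- their sum does not connect $k$ to $\mathfrak g$.

The cluster $\mathcal C$ of $k$ then contains exactly one of the sites $1,2$. Summing over the currents outside $\mathcal C$ gives

$$
\langle\sigma_1\sigma_2;\sigma_k\rangle_h=\sum_{\mathcal C\ni1,k;\ \mathcal C\not\ni2}\Omega_{1k}(\mathcal C)\Big[\frac{Z_h(V\setminus\mathcal C)}{Z_h(V)}\Big]^2\langle\sigma_2\rangle_h^{V\setminus\mathcal C}+(1\leftrightarrow2). \tag{7}
$$

Here $\Omega_{1k}(\mathcal C)\geq 0$ is the weight of the pairs inside $\mathcal C$ that connect all of $\mathcal C$, with sources $1,k$ in the first current. It does not depend on $h$, because no current joins $\mathcal C$ to the ghost.

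The GHS and Griffiths inequalities give, respectively,

$$
\langle\sigma_2\rangle_h^{V\setminus\mathcal C}\le\sum_{l\notin\mathcal C}h_l\langle\sigma_2\sigma_l\rangle_0^{V\setminus\mathcal C},\qquad
\frac{Z_h(V\setminus\mathcal C)}{Z_0(V\setminus\mathcal C)}\le\big\langle e^{\sum_lh_l\sigma_l}\big\rangle_0=\frac{Z_h(V)}{Z_0(V)} .
$$

Insert both bounds in (7). The coefficient of $h_l$ is then the same cluster formula at zero field, with $l$ in place of the ghost. That formula represents $\langle\sigma_1\sigma_2;\sigma_k\sigma_l\rangle_0$. Hence

$$
\langle\sigma_1\sigma_2;\sigma_k\rangle_h\le\sum_lh_l\,\langle\sigma_1\sigma_2;\sigma_k\sigma_l\rangle_0 . \tag{8}
$$

Both sides vanish if the sites $1$ and $2$ coincide. Since (8) is linear in each spin, it can be summed over blocks, and so it holds for the field $x$. For a Gaussian field it is an equality.

### B. Comparison of two instants

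Fix $s\in[0,1]$, a site $j$, a time $\tau$, and an observable $A=x(z)x(z')$. Write

$$
u=x_j(0),\qquad v=x_j(\tau),\qquad F_j(\tau)=\langle A;x_j(\tau)^2\rangle_s\ge0 .
$$

Introduce $\zeta=v+\eta$, where $\eta$ is an independent standard Gaussian variable. Conditioning on $\zeta=r$ multiplies the path measure by $e^{rv-v^2/2}$. We denote the resulting ferromagnetic average by $\langle\cdot\rangle_{[r]}$ and define

$$
\Phi(r)=\langle A\rangle_{[r]},\qquad\Psi(r)=\langle u^2\rangle_{[r]},\qquad\Xi(r)=\langle e^{rv}\rangle_{[0]},
$$

$$
\alpha=\langle A;v^2\rangle_{[0]},\qquad\gamma=\langle u^2;v^2\rangle_{[0]} .
$$

The functions $\Phi$ and $\Psi$ are even. For $Y=A$ or $Y=u^2$, and $r\ge0$, two copies of the system give

$$
\frac d{dr}\langle Y\rangle_{[r]}=\frac{\big\langle(Y-Y')(v-v')\,e^{r(v+v')}\big\rangle_{[0]}}{2\,\Xi(r)^2}\ \ge\ \frac{r}{\Xi(r)^2}\,\langle Y;v^2\rangle_{[0]} .
$$

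Indeed, $Y-Y'$ is a positive combination of products of sums and differences. Every term in the expansion of the exponential is therefore nonnegative by Ginibre's inequality, and we have kept only the linear one. Combining this with (8), we find

$$
\frac{\alpha r}{\Xi(r)^2}\le\Phi'(r)\le\alpha r,\qquad \Psi'(r)\ge\frac{\gamma r}{\Xi(r)^2}\qquad(r\ge0). \tag{9}
$$

We now use the identity $\mathrm{Cov}(f,g)=\frac12\mathbb E[(f(\zeta)-f(\zeta'))(g(\zeta)-g(\zeta'))]$, where $\zeta'$ is an independent copy of $\zeta$. The conditional mean of $\zeta^2$ given the path is $v^2+1$. The upper bound in (9) and the moments (6) thus yield

$$
F_j(\tau)=\mathrm{Cov}\big(\Phi(\zeta),\zeta^2\big)\le\frac\alpha2\,\mathrm{Var}(\zeta^2)\le C\alpha . \tag{10}
$$

In the other direction, $\langle A;u^2\rangle_{[r]}\ge0$ for both signs of $r$, by Griffiths' inequality and symmetry. The law of total covariance and the lower bounds in (9) give

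$$
\begin{aligned}
F_j(0)&\ge\mathrm{Cov}\big(\Phi(\zeta),\Psi(\zeta)\big)\\
&\ge\mathbb P(|\zeta|\le1)\,\mathbb P(|\zeta|\ge2)\,[\Phi(2)-\Phi(1)]\,[\Psi(2)-\Psi(1)]\ \ge\ c\,\alpha\gamma .
\end{aligned} \tag{11}
$$

In the last step, (6) bounds $\Xi$ above on $[1,2]$. It also gives $|v|\le C$ with probability at least $1/2$, which bounds both probabilities below.

It remains to bound $\gamma$ below. Cut the bonds at $j$, and let $I=J\sum_{k\sim j}\int x_jx_k\,d\tau$ be the term removed. Then

$$
\gamma=\frac{\big\langle(u^2-u'^2)(v^2-v'^2)\,e^{I+I'}\big\rangle_{\rm cut}}{2\,\langle e^I\rangle_{\rm cut}^2}\ \ge\ c\,\langle u^2;v^2\rangle_{\rm cut}.
$$

We have again expanded the exponential and applied Ginibre's inequality, this time keeping the constant term. The denominator is bounded by (6) and Hölder's inequality.

The last covariance belongs to a single oscillator. It is continuous in $\tau/\beta$, $s$ and the parameters, so by compactness we need only show that it never vanishes. For $\tau=0$ or $\beta$ it is a variance. For $0<\tau<\beta$, describe the two copies by $y=(x+x',\,x-x')/\sqrt2\in\mathbb R^2$, with heat kernel $k_t$. The covariance is a positive multiple of

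$$
\iint d^2y\,d^2\tilde y\;y_1y_2\,\tilde y_1\tilde y_2\;e^{-s|y|^2/2-|\tilde y|^2/2}\;k_\tau(y,\tilde y)\,k_{\beta-\tau}(y,\tilde y).
$$

The two-copy potential is even in $y_1$ and in $y_2$ separately, so $k_t$ is a sum of four components of definite parity. On the open positive quadrant, each component is one quarter of a heat kernel with Neumann or Dirichlet conditions on the axes. It is therefore strictly positive there. The terms that survive integration are even in all four coordinates and positive on the quadrant. Thus $\gamma\ge c$.

The unknown quantity $\alpha$ now cancels between (10) and (11):

$$
\langle A;x_j(\tau)^2\rangle_s\le C\,\langle A;x_j(0)^2\rangle_s\qquad(0\le s\le1). \tag{12}
$$

### C. The mass shift

Choose $C$ in (12) to be valid for all squared masses in $[\mu,\mu+1]$, and put $\delta=\min\{1,1/(\beta C)\}$. Let $s$ run from $0$ to $1$, with squared mass $\mu+(1-s)\delta$. Along this path,

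$$
\frac d{ds}\langle A\rangle=-\frac12\sum_j\Big[F_j(0)-\delta\int_0^\beta F_j(\tau)\,d\tau\Big]\le0 .
$$

Increasing $s$ from $1$ to $\infty$ at fixed $\mu$ lowers $\langle A\rangle$ further, by Griffiths' inequality. We have proved the following.

**Result 1.** *For every $d\geq1$, all $\beta,\lambda,J>0$ and every real $\mu$, there is $\delta>0$ such that*

$$
0\le G_D(z,z';\mu)\le G_P(z,z';\mu+\delta) \tag{13}
$$

*for all $L$, $z$ and $z'$. One $\delta$ serves for any compact set of parameters. In particular, $\mu_D<\mu_c$ whenever $\mu_c$ is finite.*

## IV. The boundary action as a Landau–Ginzburg functional

We now relate the Dirichlet propagator to $W(b)$ at arbitrary boundary fields.

### A. Two-sided bounds

On the time grid, $b_j$ acts as an external field coupled to $N_j=[x_j(\Delta)+x_j(\beta-\Delta)]/\Delta$. For $i\ne j$,

$$
-\partial_i\partial_jW(b)=\lim_{\Delta\to0}\langle N_i;N_j\rangle^b ,
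$$

since the direct spatial coupling of the boundary values is of order $\Delta$. By (4),

$$
0\le-\partial_i\partial_jW(b)\le K_{ij},\qquad K_{ij}=-\partial_i\partial_jW(0)=\lim_{\Delta\to0}\langle N_iN_j\rangle_D . \tag{14}
$$

These bounds can be integrated by a rearrangement of Lorentz type [15]. Let $f$ be translation invariant, with $\partial_i\partial_jf\le0$ for $i\ne j$. Then

$$
f(b\wedge b')+f(b\vee b')\le f(b)+f(b'),
$$

where $\wedge$ and $\vee$ are the sitewise minimum and maximum. List the $|\Lambda|$ translates of $b$, and apply a fixed sequence of such exchanges that sorts any list, for instance bubble sort. At each site the list consists of the same numbers $\{b_j\}$. The outcome is therefore the set of constant fields $b_j\mathbf 1$, and

$$
|\Lambda|\,f(b)\ge\sum_jf(b_j\mathbf 1).
$$

Define $Q(b)=\frac14\sum_{i\ne j}K_{ij}(b_i-b_j)^2$, with the sum over ordered pairs. By (14), the argument applies to both $f=W$ and $f=Q-W$. Hence

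$$
0\le W(b)-\sum_jw(b_j)\le Q(b). \tag{15}
$$

The middle expression and $Q$ have the same Hessian at $b=0$, so no smaller quadratic form can replace $Q$.

Let $\varepsilon(q)=\sum_\nu2(1-\cos q_\nu)$. The Cauchy–Schwarz inequality gives $1-\cos(q\cdot j)\le|j|^2\varepsilon(q)/2$. In Fourier space this implies

$$
Q(b)\le\frac\Upsilon2\sum_{\langle ij\rangle}(b_i-b_j)^2,\qquad\Upsilon=\frac12\sum_{j\neq0}|j|^2K_{0j}. \tag{16}
$$

### B. The kernel and the Dirichlet propagator

For the single oscillator with cut bonds, $\langle Nx(\tau)\rangle_D$ converges uniformly as $\Delta\to0$ to

$$
m(\tau)=\partial_b\langle x(\tau)\rangle^b\big|_{b=0}.
$$

The shifted form (2) expresses $m$ through polynomial correlations, so $m\le C$. The GHS inequality gives $m(\tau)\ge\langle x(\tau)\rangle^{b=1}$. This mean is continuous and equals $1$ at the endpoints. It is positive in between, because the one-dimensional heat kernel obeys $k_t(1,\xi)>k_t(1,-\xi)$ for $\xi>0$. Hence $c\le m\le C$.

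Let $g_j=\sup_{\tau,\tau'}G((0,\tau),(j,\tau'))$, in either of the states $P$ and $D$. For $|j|>1$, apply (5) first with $B=\{0\}$ and then with $B=\{j\}$. The single-site factors are bounded by (6), or by $m\le C$ when the observable is $N$. This gives

$$
g_j\le C\sum_{k\sim0,\;l\sim j}\bar G_{kl},\qquad K_{0j}\le C\sum_{k\sim0,\;l\sim j}\bar G_{D,kl}. \tag{17}
$$

For $|j|\le1$, both left-hand sides are bounded by (2) and (6). In particular, $\sum_jg_j\le C(1+\chi)$.

For a lower bound, work in the state $D$. Let $Y$ be a positive linear combination of field values away from the site $i$. Expand in the bonds at $i$ and keep the first order. The discarded terms are nonnegative, and $\langle e^I\rangle_{\rm cut}\le C$ as before. Since $m\ge c$,

$$
\langle N_iY\rangle\ge c\sum_{k\sim i}\int_0^\beta d\tau'\,\langle x_k(\tau')Y\rangle^{\Lambda\setminus\{i\}}\ge c\,\langle x_i(\tau)Y\rangle .
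$$

The second inequality is (5) with $B=\Lambda\setminus\{i\}$, combined with (6). Apply this estimate at $i$ with $Y=N_j$, and then at $j$ with $Y=x_i(\tau)$. We obtain

$$
K_{ij}\ge c\,G_D\big((i,\tau),(j,\tau')\big)\qquad(i\ne j). \tag{18}
$$

### C. The locality criterion

The usual finite-size argument [13] turns a bounded susceptibility into exponential decay, in either state $P$ or $D$. Let $\Lambda_n$ be the cube of side $2n+1$ centred at the origin. For $L\geq 2n+2$ define

$$
\varphi_n=J\,\sup_\tau\sum_{i\in\Lambda_n,\;k\notin\Lambda_n,\;i\sim k}\int_0^\beta d\tau'\,G^{\Lambda_n}\big((0,\tau),(i,\tau')\big).
$$

This number is independent of $L$ and continuous in the parameters. Griffiths' inequality and (17) give $\sum_{n\le n_0}\varphi_n\le C(1+\chi)$ whenever $L\ge2n_0+2$.

If $\chi$ is bounded in $L$, some $\varphi_n$ is thus smaller than $1$, and it remains so for nearby parameters. Iterate (5) with translates of that cube. Each step gains a factor $\varphi_n$ and moves each coordinate by at most $n+1$. Therefore

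$$
g_j\le Ce^{-\kappa|j|} \tag{19}
$$

for some $\kappa>0$. The finitely many smaller tori only change $C$. It also follows that bounded susceptibility is an open condition on the parameters.

If $\chi_D$ is bounded, (14), (17) and (19) show that the off-diagonal Hessian of $W$ decays exponentially. Such decay bounds $\Upsilon$ in (16).

Conversely, suppose that $W(b)-\sum_jw(b_j)\le\frac\Upsilon2\sum_{\langle ij\rangle}(b_i-b_j)^2$ with $\Upsilon$ independent of $L$. Take $b$ supported at the origin and let it tend to zero. This gives $\sum_{j\ne0}K_{0j}\le2d\Upsilon$, and (18) then bounds $\chi_D$. The three properties are therefore equivalent.

**Result 2.** *The following statements are equivalent, and each holds exactly when $\mu>\mu_D$.*

*(a) The Dirichlet susceptibility is bounded in $L$.*

*(b) There are $C,\kappa>0$ such that $|\partial_i\partial_jW(b)|\le Ce^{-\kappa|i-j|}$ for all $L$, all $i\ne j$ and all $b\in\mathbb R^\Lambda$.*

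*(c) There is $\Upsilon<\infty$ such that, for all $L$ and all $b\in\mathbb R^\Lambda$,*

$$
\sum_jw(b_j)\ \le\ W(b)\ \le\ \sum_jw(b_j)+\frac\Upsilon2\sum_{\langle ij\rangle}(b_i-b_j)^2 . \tag{20}
$$

*The set of parameters $(\beta,\mu,\lambda,J)$ for which they hold is open.*

## V. Applications and comparison with earlier work

### A. The quadratic theory as a bound

For $\lambda=0$ and $\mu>-\pi^2T^2$, each spatial Fourier mode is a harmonic oscillator of the kind treated in [1]. With unitary Fourier coefficients $\hat b_q$,

$$
W(b)-W(0)=\frac12\sum_qf\big(\mu+J\varepsilon(q)\big)\,|\hat b_q|^2,
$$

$$
f(\omega^2)=2\omega\tanh\frac{\beta\omega}2=\frac8\beta\sum_{n\ \rm odd}\frac{\omega^2}{\omega^2+n^2\pi^2T^2}.
$$

By (14) and Griffiths' inequality, $K_{ij}$ decreases with $\lambda$. The form $Q$ is thus at most its Gaussian value,

$$
\frac12\sum_q\big[f(\mu+J\varepsilon(q))-f(\mu)\big]\,|\hat b_q|^2 .
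$$

Since $f$ is concave, (20) holds at every coupling with

$$
\Upsilon=Jf'(\mu)\qquad(\mu>-\pi^2T^2). \tag{21}
$$

At zero bare mass this gives $\Upsilon=\beta J$. The quadratic calculation of [1] therefore supplies a bound on the exact gradient energy, however strong the interaction.

### B. The anharmonic lattice at the critical point

The Gaussian bound says nothing when $\mu\le-\pi^2T^2$, and this range contains the critical point at strong coupling. Result 1 has no such restriction. It gives $\mu_c>\mu_D$, so all the statements of Result 2 hold at $\mu=\mu_c$. By openness, they persist when the temperature is varied in either direction.

The thermal susceptibility, on the other hand, is unbounded at $\mu_c$, since its boundedness is also an open condition. To locate the divergence, put $X=\sum_j\int x_j\,d\tau$ and condition on $b$. By (4),

$$
0\le\chi_P-\frac{\mathrm{Var}\big(\langle X\rangle^b\big)}{\beta|\Lambda|}\le\chi_D , \tag{22}
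$$

where the variance is taken with the weight $e^{-W(b)}$. The whole divergence thus comes from the final integration over the zero mode.

Locality can fail, and for $d\ge3$ we can find the threshold at weak coupling. The infrared bound [10, 16] states that the Fourier transform of $\bar G$ is at most $\beta/(J\varepsilon(q))$ for $q\ne0$. It uses only spatial reflections, so it holds in both states $P$ and $D$. Hence

$$
\bar G_{00}\le\beta\chi/|\Lambda|+C_d\,\beta/J . \tag{23}
$$

Take $\mu<-\pi^2T^2$. For large $n$, the quadratic part of the Dirichlet action of the isolated cube $\Lambda_n$ has a negative direction. Rescale $x=\xi/\sqrt\lambda$. By the Laplace principle for Brownian bridges [17], $\xi$ concentrates as $\lambda\to0$ on the minimizers of the action with $\lambda=1$. These form a compact set that does not contain zero.

If $\xi$ is a minimizer, so is $|\xi|$. The strong maximum principle then shows that no component of $\xi$ vanishes for $0<\tau<\beta$. Thus $|\int\xi_0\,d\tau|$ is bounded below on the minimizers, and Griffiths' inequality gives $\bar G_{00}\ge c/\lambda$ for all large $L$. By (23), $\chi_D$ is unbounded when $\lambda$ is small.

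The same argument applies to $\chi_P$ for $\mu<0$. Gaussian comparison gives $\mu_D\le-\pi^2T^2$ and $\mu_c\le0$. Therefore

$$
\lim_{\lambda\to0}\mu_c=0,\qquad\lim_{\lambda\to0}\mu_D=-\pi^2T^2\qquad(d\ge3). \tag{24}
$$

At weak coupling, locality extends past the critical point by the square of the lowest sine frequency of [1].

### C. Higher vertices and finite clusters

Let $\mu>\mu_D$ and $\max_j|b_j|\le M$. For Lipschitz functions of finitely many field values, FKG bounds a covariance by the sum of the two-point covariances between their arguments, times the Lipschitz constants [18].

Consider two monomials whose supports are at spatial distance $\ell$, and truncate each field at $\pm\ell$. The Lipschitz constants are polynomial in $\ell$, and by (6) the truncation error is $O(e^{-c\ell})$. Equations (4) and (19) then bound the covariance of the monomials in $\langle\cdot\rangle^b$ by $Ce^{-\kappa'\ell}$.

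The same bound holds for a cumulant whose arguments fall into two groups at distance $\ell$. Indeed, the cumulant vanishes if each of its moments is factorized between the groups, and each factorization changes it by a covariance times bounded moments.

By (2), $\partial_{j_1}\cdots\partial_{j_n}W$ is a finite sum of cumulants of time-integrated derivatives of $U$. Each of these is a polynomial in the fields near the corresponding sites. Any $n\geq2$ sites of diameter $\ell$ split into two groups at distance at least $\ell/(n-1)$. Hence

$$
|\partial_{j_1}\cdots\partial_{j_n}W(b)|\le C_{n,M}\,\exp\big[-\kappa_n\,\mathrm{diam}\{j_1,\dots,j_n\}\big]. \tag{25}
$$

Finally, multiply the coupling on the bonds leaving the cube $j+\Lambda_n$ by $t\in[0,1]$. Our estimates hold uniformly in $t$, by Griffiths' inequality. The $t$-derivative of $\partial_jW=\int\langle\partial_jU\rangle^b\,d\tau$ is a sum of $O(n^{d-1})$ covariances at distance at least $n-1$. It is therefore exponentially small in $n$. Summing (25) over $j_2,\dots,j_n$ also bounds every derivative of $w$ uniformly in $L$. We collect these conclusions.

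**Result 3.** *For $\mu>\mu_D$, and in particular at the thermal critical point, all vertices of $W$ satisfy (25) uniformly in $L$. For bounded boundary fields, $\partial_jW$ differs from its value in the isolated cube $j+\Lambda_n$ by at most $C_Me^{-cn}$. The potential $w(a)-w(0)$ has an infinitely differentiable thermodynamic limit.*

## VI. Conclusions and outlook

The separation of the boundary zero mode, found in [1] at the Gaussian level for one oscillator, is an exact property of the interacting lattice theory. Fixing the boundary field is at least as effective as raising the squared mass by a positive amount, at every coupling and positive temperature. The reduced action is therefore local in a region strictly larger than the symmetric phase. In that region it obeys the Landau–Ginzburg bounds (20), all its vertices are infrared finite, and finite clusters determine its derivatives with exponential accuracy. The criterion of Result 2 is sharp, and Eq. (24) gives its threshold at weak coupling.

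These results have limits. Imaginary time is continuous, but space is a lattice, and our bound on $\delta$ is not uniform as the lattice spacing or the temperature tends to zero. We do not claim that the perturbative series of [1] converges. The correlation inequalities also restrict the proof to a one-component field. A version of (13) that is uniform under ultraviolet renormalization would be the natural next step.
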